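\documentclass[twoside,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\cc}{\mathbf{c}}

\begin{document}
\title{\bf A short proof for the Gallai-Ramsey number of $K_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gallai-Ramsey number $gr_k(K_3:K_5)$ is the least order of a complete graph on which $k$ edge colors force a rainbow triangle or a monochromatic $K_5$. Magnant and Schiermeyer expressed it in terms of the Ramsey number $r(K_5,K_5)$ when the latter is at least $44$, and bounded it when $r(K_5,K_5)=43$.

We give a short proof of their theorem. A product bound replaces their exact formula for mixed clique sizes, and their case analysis reduces to two weighted Ramsey inequalities that can be checked by hand. The proof also shows that $gr_k(K_3:K_5)=(r(K_5,K_5)-1)^{k/2}+1$ for every even $k$, whatever the value of $r(K_5,K_5)$.
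\end{abstract}

\section{Introduction}

An edge-colored complete graph is a \emph{Gallai coloring} if none of its triangles has three different colors. For a graph $H$, the \emph{Gallai-Ramsey number} $gr_k(K_3:H)$ is the least $n$ for which every Gallai coloring of $K_n$ with at most $k$ colors has a monochromatic $H$. We write $r(H,H')$ for the usual two-color Ramsey number. Surveys of these two kinds of numbers are \cite{FMO} and \cite{Rad}. For cliques, Fox, Grinshpun and Pach proposed the following formula.

\begin{conjecture}[\cite{FGP}]\label{Conj:FGP}
If $k\ge1$ and $p\ge3$, then
\[
gr_k(K_3:K_p)=\begin{cases}
(r(K_p,K_p)-1)^{k/2}+1&\text{for even $k$,}\\
(p-1)(r(K_p,K_p)-1)^{(k-1)/2}+1&\text{for odd $k$.}
\end{cases}
\]
\end{conjecture}

For $p=3$ this is a theorem of Chung and Graham \cite{CG}, reproved more simply in \cite{GSSS}. Liu, Magnant, Saito, Schiermeyer and Shi \cite{LMSSS} settled $p=4$. The case $p=5$ is the subject of the paper \cite{MS} by Magnant and Schiermeyer, which contains the only earlier proof we know of the theorem below. Throughout, put
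\[
R=r(K_5,K_5)-1\qquad\text{and}\qquad \rho=\max\{R,43\}.
\]
It is known that $42\le R\le45$ \cite{Exoo,AM}. We need only $R\ge42$.

\begin{theorem}\label{Thm:Main}
Let $k\ge2$. If $k$ is even, then $gr_k(K_3:K_5)=R^{k/2}+1$. If $k$ is odd, then
\[
\max\{4R,169\}\cdot R^{(k-3)/2}+1\ \le\ gr_k(K_3:K_5)\ \le\ 4\rho^{(k-1)/2}+1 .
\]
\end{theorem}

For $R\ge43$ the two bounds coincide, and Conjecture~\ref{Conj:FGP} holds for $p=5$. For $R=42$, the value conjectured by McKay and Radziszowski \cite{MR97}, they are $169\cdot42^{(k-3)/2}+1$ and $4\cdot43^{(k-1)/2}+1$, and Conjecture~\ref{Conj:FGP} fails. Thus Theorem~\ref{Thm:Main} contains the main theorem of \cite{MS}. It is stronger when $R=42$ and $k\ge4$ is even, where \cite{MS} gives the upper bound $43^{k/2}+1$. The exact value for $R=42$ and odd $k\ge3$ is not determined here.

As in \cite{MS}, the induction needs a statement in which the colors have different clique bounds. Let $\cc=(c_1,\dots,c_k)\in\{1,2,3,4\}^k$. A \emph{$\cc$-coloring} is a Gallai coloring with colors from $\{1,\dots,k\}$ in which every clique of color $i$ has at most $c_i$ vertices. We call $c_i$ the \emph{cap} of color $i$. A single vertex counts as a clique in every color. Put $\lambda=5.8$ and
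\[
f(0)=0,\quad f(1)=1,\quad f(2)=\frac{13}{\lambda}=2.241\ldots,\quad f(3)=\frac{24}{\lambda}=4.137\ldots,\quad f(4)=\lambda .
\]
If exactly $s$ entries of $\cc$ equal $4$, define
\[
\Phi(\cc)=\Bigl(\frac{R}{\lambda^2}\Bigr)^{\lfloor s/2\rfloor}\prod_{i=1}^k f(c_i).
\]
Note that $R>\lambda^2=33.64$.

\begin{theorem}\label{Thm:Caps}
Let $G$ be a $\cc$-coloring.
\begin{description}
\item{\rm(i)} $|G|\le\Phi(\cc)$.
\item{\rm(ii)} If $\cc=(z,4,\dots,4)$ has length $2j+1$, then $|G|\le z\rho^{\,j}$.
\end{description}
\end{theorem}

The proof in \cite{MS} (we refer to the arXiv version) carries an exact formula with eleven cases through the induction. This takes twenty-two ratio inequalities and a separate analysis for each of six pairs of caps. We neither use nor reprove that formula. The bound $\Phi$ is usually not sharp, but the other colors factor out of it, so (i) follows from one inequality about two colors. Part (ii) then follows from (i) and a second such inequality.

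Several ingredients come from earlier work. The constructions are those of \cite{FGP,MS}. From \cite{MS} we also take the idea of weighting a part by its red and blue clique numbers, the critical ratios $4:13:24$, and the use of what are called pairs below, together with $r(K_3,K_4)=9$. Splitting at a vertex is the argument of Erd\H{o}s and Szekeres \cite{ES}. Weighted Ramsey theorems appear in \cite{CFS,FGP}, and product inequalities for Gallai colorings, with other parameters, in \cite{FGP,Wag}.

\section{Preliminaries}

Apart from the next theorem and some classical Ramsey numbers, the proof is self-contained.

\begin{theorem}[\cite{Gallai}; see also \cite{GS}]\label{Thm:Gallai}
The vertices of a Gallai coloring of order at least $2$ can be partitioned into at least two nonempty parts so that any two parts are joined in a single color, and at most two colors occur between parts altogether.
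\end{theorem}

Such a partition is a \emph{Gallai partition}. Contracting each part to a vertex gives its \emph{reduced graph}.

Let $m(p,q)=r(K_{p+1},K_{q+1})-1$. This function is symmetric, with $m(0,q)=0$, $m(1,q)=q$ and $m(4,4)=R\ge42$. By \cite{GG,MR95},
\[
m(2,2)=5,\quad m(2,3)=8,\quad m(2,4)=13,\quad m(3,3)=17,\quad m(3,4)=24 .
\]
These values give
\begin{equation}\label{Eq:gap}
m(p-2,q)+m(p,q-1)\le m(p,q)-3\qquad(2\le p,q\le4).
\end{equation}
We use three numerical properties of the increasing function $f$:
\begin{align}
m(p,q)&\le f(p)f(q)&&(p,q\le4,\ (p,q)\ne(4,4)),\label{Eq:dom}\\
f(x)+f(x')&\le f(x+x')&&(x+x'\le4),\label{Eq:super}\\
f(x)^2+2f(p)f(p-x)&\le f(p)^2&&(2\le x\le p\le4).\label{Eq:square}
\end{align}
For \eqref{Eq:dom}, note that $f(p)\ge p$, $f(2)^2>5$, $f(2)f(3)>8$, $f(3)^2>17$, $f(2)f(4)=13$ and $f(3)f(4)=24$. Inequality \eqref{Eq:super} is immediate from the values of $f$. Inequality \eqref{Eq:square} is an equality for $x=p$. For $(x,p)=(2,3),(2,4),(3,4)$ it follows from $13.4<17.1$, $31.1<33.6$ and $28.8<33.6$.

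We now describe the reduced graphs that will arise. Consider a red-blue colored complete graph $D$, possibly empty, in which each vertex $v$ has a \emph{type} $[x_v,y_v]$ with $x_v,y_v\in\{1,2,3\}$. We call $D$ a \emph{$(p,q)$-graph} if
\[
\sum_{v\in K}x_v\le p\ \text{ for each red clique $K$,}\qquad
\sum_{v\in K}y_v\le q\ \text{ for each blue clique $K$.}
\]
In particular $D$ is empty if $p=0$ or $q=0$. Exchanging the colors, and the two coordinates of each type, turns a $(p,q)$-graph into a $(q,p)$-graph. A vertex of type $[1,1]$ is \emph{free}. A $(p,q)$-graph whose vertices are all free has at most $m(p,q)$ vertices. We say that $D$ is \emph{small} if its types all lie in $\{[1,1],[2,1],[1,2]\}$.

\begin{fact}\label{Fact:Split}
In a $(p,q)$-graph, the red neighborhood of an $[x,y]$-vertex is a $(p-x,q)$-graph, and its blue neighborhood is a $(p,q-y)$-graph.
\end{fact}

Our first weight is $\varphi(D)=\sum_{v\in D}f(x_v)f(y_v)$. Put $h(4,4)=R$, and $h(p,q)=f(p)f(q)$ for all other $(p,q)$.

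\begin{lemma}\label{Lem:phi}
For $1\le p,q\le4$, every $(p,q)$-graph $D$ satisfies $\varphi(D)\le h(p,q)$.
\end{lemma}

\begin{proof}
If $q=1$, then $D$ is a red clique with all $y_v=1$, and \eqref{Eq:super} gives the result. If in addition $D$ is small, then $f(2)<9/4$ gives
\begin{equation}\label{Eq:line}
\varphi(D)\le m(p,1)+\tfrac14\lfloor p/2\rfloor .
\end{equation}
The case $p=1$ is symmetric, so let $p,q\ge2$.

First let $D$ be small. We show by induction on $p+q$ that $\varphi(D)\le m(p,q)$, which suffices by \eqref{Eq:dom}. This is clear if all vertices are free, so by symmetry assume there is a $[2,1]$-vertex. By induction and \eqref{Eq:line}, its two neighborhoods have total weight at most $m(p-2,q)+m(p,q-1)+\frac12$. Indeed, an excess over $m$ arises only from $p=3$ or from $q=2$. Each excess is at most $\frac12$, and when both arise each is at most $\frac14$. Now \eqref{Eq:gap} gives $\varphi(D)\le\frac94+m(p,q)-3+\frac12<m(p,q)$.

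For general $D$ we again use induction on $p+q$. We may choose a vertex whose type $[x,y]$ is none of $[1,1],[2,1],[1,2]$. By Fact~\ref{Fact:Split},
\begin{equation}\label{Eq:ES}
\varphi(D)\le f(x)f(y)+f(p-x)f(q)+f(p)f(q-y).
\end{equation}
Suppose $x,y\ge2$, and put $\alpha=f(x)/f(p)$ and $\beta=f(y)/f(q)$. Then \eqref{Eq:square} and \eqref{Eq:ES} give
\[
\frac{\varphi(D)}{f(p)f(q)}\le\alpha\beta+\frac{1-\alpha^2}{2}+\frac{1-\beta^2}{2}\le1,
\]
and we are done because $f(p)f(q)\le h(p,q)$. Otherwise we may assume $[x,y]=[3,1]$. If $p=3$, the right side of \eqref{Eq:ES} is $f(3)(1+f(q-1))\le f(3)f(q)$. If $p=4$, it is less than $12.2$, $21.3$, $34$ for $q=2,3,4$, while $h(4,q)=13$, $24$, $R$.
\end{proof}

Our second weight is $w(D)=\sum_{v\in D}w[x_v,y_v]$, where $w[x,y]=w[y,x]$ is given by
\[
\begin{array}{c|cccccc}
\text{type}&[1,1]&[2,1]&[3,1]&[2,2]&[3,2]&[3,3]\\ \hline
w&4&13&24&30&54&100
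\end{array}
\]
Apart from the first, these are the numbers $\lambda f(x)f(y)$ rounded up, so
\begin{equation}\label{Eq:round}
\lambda f(x)f(y)\le w[x,y]\qquad\text{whenever }[x,y]\ne[1,1].
\end{equation}

\begin{lemma}\label{Lem:w}
For $1\le q\le4$, every $(4,q)$-graph $D$ satisfies $w(D)\le q\rho$.
\end{lemma}

\begin{proof}
A \emph{pair} consists of two $[2,1]$-vertices joined in red, or two $[1,2]$-vertices joined in blue. We treat three increasing classes in turn: small graphs with no pair, all small graphs, and all graphs with no $[3,3]$-vertex. Each class is closed under taking induced subgraphs and under exchanging the colors.

We prove by induction on $p+q$ that a $(p,q)$-graph $D$ in the $i$th class has $w(D)\le W_i(p,q)$, where $W_i$ is given in Table~\ref{Table:W}. Here $W_i$ is symmetric, $W_i(1,1)=4$, and $W_i=0$ if an argument is $0$. We may assume $p\ge q$. Each row $W_i$ is the columnwise maximum of the rows above it, since $4\rho=\max\{4R,172\}$. So it is enough to justify the other rows.

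\begin{table}[ht]
\centering\small
\setlength{\arraycolsep}{3.5pt}
$\begin{array}{|l|ccccccccc|}
\hline
(p,q)&(2,1)&(3,1)&(4,1)&(2,2)&(3,2)&(4,2)&(3,3)&(4,3)&(4,4)\\
\hline
\text{all free}&8&12&16&20&32&52&68&96&4R\\
{[1,2]}&-&-&-&26&39&52&69&103&170\\
{[2,1]}\text{, no }[1,2]&13&17&21&26&38&54&64&99&168\\
\hline
W_1&13&17&21&26&39&54&69&103&4\rho\\
\hline\hline
\text{pair}&-&-&26&-&-&65&-&107^*&172\\
\hline
W_2&13&17&26&26&39&65&69&107&4\rho\\
\hline\hline
{[3,1]}&-&24&28&-&48&65&78&115&167\\
{[1,3]}&-&-&-&-&-&-&78&102&167\\
{[2,2]}&-&-&-&30&43&60&78&112&164\\
{[3,2]}&-&-&-&-&54&67&78&106&149\\
{[2,3]}&-&-&-&-&-&-&78&108&149\\
\hline
W_3&13&24&28&30&54&67&78&115&4\rho\\
\hline
\end{array}$
\caption{Bounds on $w(D)$ according to what $D$ contains. A dash means that the case cannot occur.}\label{Table:W}
\end{table}

\medskip\noindent\textbf{Step 1.} \emph{Small graphs with no pair.}
If all vertices are free, then $w(D)\le4m(p,q)$. If there is a $[1,2]$-vertex, Fact~\ref{Fact:Split} gives
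\[
w(D)\le13+W_1(p-1,q)+W_1(p,q-2).
\]
Otherwise there is a $[2,1]$-vertex, and all its red neighbors are free because there is no pair. Hence
\[
w(D)\le13+4m(p-2,q)+W_1(p,q-1).
\]
These are the first three rows.

\medskip\noindent\textbf{Step 2.} \emph{Small graphs with a pair.}
Here $p=4$, and by symmetry we may take the pair to be two $[2,1]$-vertices $u,u'$. No vertex is joined in red to both. So the set $A$ of red neighbors of $u$ other than $u'$ lies in the blue neighborhood of $u'$. Writing $B$ for the blue neighborhood of $u$, we obtain a partition
\begin{equation}\label{Eq:pair}
D=\{u,u'\}\cup A\cup B,\quad\text{with $A$ a $(2,q-1)$-graph and $B$ a $(4,q-1)$-graph.}
\end{equation}
Thus $w(D)\le26+W_2(2,q-1)+W_2(4,q-1)$. This gives the entries for $q=1,2,4$.

The starred entry, for $q=3$, needs its own argument. Let $X$ be the set of $[2,1]$-vertices. A $[1,2]$-vertex has at most two blue neighbors in $X$, since its blue neighborhood is a $(4,1)$-graph. It has at most three red neighbors in $X$, since they lie in a $(3,3)$-graph and so form a blue clique. Therefore
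\begin{equation}\label{Eq:six}
\text{if $|X|\ge6$, then all vertices outside $X$ are free.}
\end{equation}

Suppose $|X|\ge7$. If $S$ is a blue clique outside $X$, then $X\cup S$ has no red triangle, because such a triangle would have two vertices in $X$ and $x$-sum at least $5$. It has no blue $K_4$ either, so $|X|+|S|\le m(2,3)=8$. Hence either $D=X$ has eight vertices, or $|X|=7$ and the remaining vertices form a red clique. By \eqref{Eq:six}, $w(D)\le\max\{8\cdot13,\ 7\cdot13+4\cdot4\}=107$.

Suppose $|X|\le6$. We have $w(A)\le W_2(2,2)=26$. If $B$ has no pair, then $w(D)\le26+26+W_1(4,2)=106$. Otherwise \eqref{Eq:pair} splits $B$ into a pair of $[2,1]$-vertices, a $(2,1)$-graph and a $(4,1)$-graph. The last two are red cliques without $[1,2]$-vertices, and their total $x$-sum is at most $6$. If they contain $t$ vertices of $X$, then $t\le|X|-4\le2$ and
\[
w(D)\le52+w(A)+13t+4(6-2t)=76+5t+w(A).
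\]
For $t\le1$ this is at most $107$. If $t=2$, then $|X|=6$ and $A$ is disjoint from $X$. By \eqref{Eq:six}, $w(A)\le4m(2,2)=20$, so $w(D)\le106$.

\medskip\noindent\textbf{Step 3.} \emph{Graphs with no $[3,3]$-vertex.}
If $D$ is not small, it has a vertex of one of the five types $[x,y]$ in the last block of the table. The entries there are the bounds
\[
w(D)\le w[x,y]+W_3(p-x,q)+W_3(p,q-y)
\]
given by Fact~\ref{Fact:Split}. This completes the table.

\medskip
Since $\rho\ge43$, we have $W_3(4,q)\le q\rho$ for each $q$. Finally, suppose a $(4,q)$-graph $D$ has a $[3,3]$-vertex, so that $q\ge3$. Its neighborhoods are a $(1,q)$-graph and a $(4,q-3)$-graph, and neither can contain a $[3,3]$-vertex. Hence $w(D)\le100+24\le3\rho$ if $q=3$, and $w(D)\le100+28+28\le4\rho$ if $q=4$.
\end{proof}

\section{Three Colors}

The \emph{product} of colorings $G$ and $H$ is obtained by substituting a copy of $H$ for each vertex of $G$. A product of Gallai colorings is a Gallai coloring, since a triangle meeting exactly two copies repeats a color. In each color, the clique number of the product is the product of the clique numbers of the factors.

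\begin{lemma}[\cite{FGP,MS}]\label{Lem:Three}
There is a $(4,4,4)$-coloring of order $\max\{4R,169\}$.
\end{lemma}

\begin{proof}
The product of a $(4,4,1)$-coloring of order $R$ and a $K_4$ in the third color has order $4R$. Since $m(2,4)=13$, there are a $(2,4,1)$-coloring and a $(2,1,4)$-coloring of order $13$. Their product has order $169$.
\end{proof}

\section{Proof of Theorems~\ref{Thm:Caps} and~\ref{Thm:Main}}

\begin{proof}[Proof of Theorem~\ref{Thm:Caps}]
We prove (i) and then (ii), each by induction on $|G|$ for all admissible $\cc$ at once. Both are trivial for $|G|=1$. Otherwise take a Gallai partition with parts $G_i$. If some part is joined to all the others in one color, merge the others. We may then assume that one of the following holds.
\begin{description}
\item{(a)} There are two parts, joined in red.
\item{(b)} The colors between parts are red and blue, and every part is joined to some part in red and to some part in blue.
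\end{description}
In case (a) we will designate as blue some other color whose cap is at most $3$. Let $p$ and $q$ be the caps of red and blue, and let $\cc'$ list the remaining caps. Let $x_i$ and $y_i$ be the red and blue clique numbers of $G_i$. In both cases $x_i,y_i\le3$. Give the vertex of the reduced graph $D$ that represents $G_i$ the type $[x_i,y_i]$. Red cliques in parts that are pairwise joined in red combine into a red clique of $G$, and likewise for blue. So $D$ is a $(p,q)$-graph, and $G_i$ is an $(x_i,y_i,\cc')$-coloring. As neither $x_i$ nor $y_i$ equals $4$,
\begin{equation}\label{Eq:factor}
\Phi(x_i,y_i,\cc')=f(x_i)f(y_i)\,\Phi(\cc').
\end{equation}

\medskip\noindent\textbf{Part (i).}
In case (a), let blue be a new, unused color with cap $1$. This does not change $\Phi(\cc)$. By induction, \eqref{Eq:factor} and Lemma~\ref{Lem:phi},
\[
|G|=\sum_i|G_i|\le\varphi(D)\,\Phi(\cc')\le h(p,q)\,\Phi(\cc')\le\Phi(\cc).
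\]
The last step is an equality if $p=q=4$, and otherwise follows from $R>\lambda^2$.

\medskip\noindent\textbf{Part (ii).}
This is trivial for $j=0$, so let $j\ge1$.

\medskip\noindent\textbf{Case 1.} \emph{Alternative {\rm(a)} holds and red has cap $z$.}
All other colors have cap $4$. By induction,
\[
|G|\le x_1\rho^{\,j}+x_2\rho^{\,j}\le z\rho^{\,j}.
\]

\noindent\textbf{Case 2.} \emph{Alternative {\rm(b)} holds, or {\rm(a)} holds and the cap of red is not $z$.}
In the latter situation red has cap $4$ and $z\le3$, and we let blue be the color with cap $z$. In either situation we may assume $p=4$ and write $\cc'=(z',4,\dots,4)$, of length $2j-1$, where $(q,z')$ is $(z,4)$ or $(4,z)$. Thus $qz'=4z$ and $\Phi(\cc')=f(z')R^{j-1}$. We claim that every part satisfies
\[
|G_i|\le\frac{z'}{4}\,w[x_i,y_i]\,\rho^{\,j-1}.
\]
A part of type $[1,1]$ is a $\cc'$-coloring, so $|G_i|\le z'\rho^{\,j-1}$ by induction, as claimed. For any other part, (i) and \eqref{Eq:factor} give $|G_i|\le f(x_i)f(y_i)f(z')R^{j-1}$. The claim then follows from $f(z')\le\lambda z'/4$ and \eqref{Eq:round}. Summing over the parts and applying Lemma~\ref{Lem:w}, we obtain
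\[
|G|\le\frac{z'}{4}\,w(D)\,\rho^{\,j-1}\le\frac{qz'}{4}\,\rho^{\,j}=z\rho^{\,j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The number $gr_k(K_3:K_5)-1$ is the largest order of a $\cc$-coloring with $\cc=(4,\dots,4)$ of length $k$.

For the lower bounds we take products of colorings on disjoint sets of colors. For even $k$, use $k/2$ two-colorings of $K_R$ with no monochromatic $K_5$. For odd $k$, use $(k-3)/2$ of these and the coloring of Lemma~\ref{Lem:Three}.

For even $k$, the upper bound is Theorem~\ref{Thm:Caps}(i), since $\Phi(\cc)=R^{k/2}$. For odd $k$, it is Theorem~\ref{Thm:Caps}(ii) with $z=4$ and $j=(k-1)/2$.
\end{proof}

\end{document}
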